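\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ft}{\mathcal F}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ww}{\mathfrak w}
\def\norm#1{\|#1\|}
\def\bra#1{\langle#1\rangle}
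\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}

\begin{document}

\title[Sharp well-posedness for the Kawahara IBVP]{Sharp well-posedness for the Kawahara equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev spaces in which the initial-boundary value problem (IBVP) for the Kawahara equation is well-posed, on both the right and the left half-line. The problem is locally well-posed in $H^s$ for every $s\ge-2$, with boundary data of the natural regularity, and norm inflation occurs for every $s<-2$. Earlier results required $s>-\frac74$. For $s\ge0$ the solutions are global and unconditionally unique. The proof uses a Fourier restriction space that contains both free waves and boundary layers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the Kawahara equation
\begin{equation}\label{eq:K}
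\pt u-\px^5u+\px(u^2)=0,
\end{equation}
a model for capillary-gravity and magneto-acoustic waves in regimes where the third-order dispersion degenerates \cite{Kaw}. On the line it conserves $\int u$, $\int u^2$ and the Hamiltonian $\int\frac12(\px^2u)^2-\frac13u^3$. All data and solutions below are real-valued.

\subsection{Well-posedness results on $\R$}
Chen, Li, Miao and Wu \cite{CLMW} and Jia and Huo \cite{JH} proved local well-posedness in $H^s(\R)$ for $s>-\frac74$ by iteration in the Bourgain spaces $X^{s,b}$. Chen and Guo \cite{CG} reached $s=-\frac74$. The bilinear $X^{s,b}$ estimate is false for $s<-\frac74$. By modifying the space in the manner of Bejenaru and Tao \cite{BT}, Kato \cite{Kato1} obtained local well-posedness for $s\ge-2$, and he showed that the flow map is discontinuous for $s<-2$. Okamoto \cite{Oka} strengthened the latter result to norm inflation. Global well-posedness is known for $s\ge-\frac{38}{21}$ \cite{Kato2}, and unconditional uniqueness for $s\ge0$ \cite{GL}.

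\subsection{The models on the half-lines and main results}
We treat the two half-lines together. Let either $\Omega=\R^+$ and $n=2$, or $\Omega=\R^-$ and $n=3$. Put $\Omega_T=(0,T)\times\Omega$. The IBVP is
\begin{equation}\label{eq:IBVP}
\begin{cases}
\pt u-\px^5u+\px(u^2)=0,&(t,x)\in\Omega_T,\\
u(0,x)=u_0(x),&x\in\Omega,\\
\px^ju(t,0)=f_j(t),&t\in(0,T),\quad 0\le j<n.
\end{cases}
\end{equation}
Write $\bff=(f_j)_{j<n}$. The local smoothing effect \cite{KPV1} dictates the data space
\[
(u_0,\bff)\in\cD^s:=H^s(\Omega)\times\prod_{j<n}H^{\frac{s+2-j}5}(\R^+).
\]

Cavalcante and Kwak \cite{CK} proved that \eqref{eq:IBVP} is locally well-posed on both half-lines for $s\in(-\frac74,\frac52)\setminus\{\frac12,\frac32\}$. They used the boundary forcing method of Colliander and Kenig \cite{CoK} and Holmer \cite{Hol}, and they posed the case $s\le-\frac74$ as an open problem. The same lower bound appears in the later work of Himonas and Yan \cite{HY}, based on the unified transform, and in that of Gallego and Kwak \cite{GK} on Robin conditions. See also \cite{KF} for smoother solutions on $\R^+$ and \cite{BJM} for nonlinear smoothing. For the KdV equation on $\R^+$, Cavalcante \cite{Cav} has recently reached $s=-\frac34$, which is the analogue of $s=-\frac74$ here.

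By a \emph{solution} on $[0,T]$ we mean a function $u\in C([0,T];H^{-2}(\Omega))$ that is square integrable on bounded subsets of $\Omega_T$, solves the equation in the sense of distributions, and takes the given initial and boundary values. The boundary values are understood as follows. For $\chi\in C_c^\infty(0,T)$ put $u_\chi(x)=\int u(t,x)\chi(t)\,dt$. The equation gives $u_\chi^{(5)}=-u_{\chi'}+((u^2)_\chi)'$, so $u_\chi\in C^3(\overline\Omega)$. We require $u_\chi^{(j)}(0)=\bra{f_j,\chi}$.

For $s\ge\frac12$ the data must match at the corner. Define the formal time derivatives at $t=0$ by
\[
\phi_0=u_0,\qquad \phi_{k+1}=\px^5\phi_k-\px\sum_{l=0}^k\binom kl\phi_l\phi_{k-l}.
\]
We call $(u_0,\bff)\in\cD^s$ \emph{compatible} if, for $0\le j<n$ and $k\ge0$,
\begin{equation}\label{eq:comp}
\begin{cases}
f_j^{(k)}(0)=\phi_k^{(j)}(0)&\text{when }5k+j<s-\frac12,\\[2pt]
\kappa(t):=f_j^{(k)}(t)-\phi_k^{(j)}(\pm t^{1/5})\in L^2_*&\text{when }5k+j=s-\frac12.
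\end{cases}
\end{equation}
Here $\Omega=\R^\pm$ and $L^2_*=L^2((0,1),dt/t)$. At most one pair $(j,k)$ occurs in the second line, and we set $\kappa=0$ if there is none. We regard the set $\cC^s$ of compatible data as a subset of $\cD^s\times L^2_*$ through $(u_0,\bff,\kappa)$. Thus $\cC^s=\cD^s$ for $s<\frac12$. For $s<\frac{11}2$ the conditions are linear and $\cC^s$ is a Banach space.

The spaces $Z^s\subset X^s$ in the main theorem are defined in Subsection \ref{sec:spaces}.

\begin{theorem}\label{thm:lwp}
Let $\Omega=\R^\pm$ and $s\ge-2$. There is $c_s>0$ such that the following holds for every $D>0$, with $T=c_s(1+D)^{-10/3}$.
\begin{itemize}
\item[(a)] If $(u_0,\bff)\in\cC^s$ and $\norm{(u_0,\bff)}_{\cD^{-2}}<D$, then \eqref{eq:IBVP} has a solution $u\in Z^s(\Omega_T)$. In particular,
\[
u\in C([0,T];H^s(\Omega)),\qquad \px^ju\in C\big(\overline\Omega;H^{\frac{s+2-j}5}(0,T)\big),\quad j=0,1,2.
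\]
\item[(b)] The map from these data to $u\in Z^s(\Omega_T)$ is Lipschitz on bounded subsets of $\cC^s$. It is analytic if $s<\frac{11}2$.
\item[(c)] For any $T'>0$ and any data in $\cD^{-2}$, there is at most one solution in $X^{-2}(\Omega_{T'})$. Every solution in $L^\infty(0,T';L^2(\Omega))$ belongs to this class.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:gwp}
If $s\ge0$ and $(u_0,\bff)\in\cC^s$, then the solution exists and belongs to $Z^s(\Omega_T)$ for every $T>0$. It is the only solution in $C([0,T];L^2(\Omega))$.
\end{corollary}

The range of Theorem \ref{thm:lwp} is optimal.

\begin{theorem}\label{thm:ill}
Let $\Omega=\R^\pm$ and $s<-2$. There are $\varphi\in C_c^\infty(\Omega)$, data $u_{0,k}\in C_c^\infty(\Omega)$ and times $t_k\to0^+$ such that the smooth solutions $u_k$ with $\bff=0$ satisfy
\[
\norm{u_{0,k}}_{H^s(\Omega)}\to0,\qquad \int_\Omega u_k(t_k,x)\varphi(x)\,dx\to\infty .
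\]
In particular, $\norm{u_k(t_k)}_{H^r(\Omega)}\to\infty$ for every $r\in\R$.
\end{theorem}

\begin{remark}
These theorems settle the problem posed in \cite{CK}. They also cover the values $s=\frac12,\frac32$ and $s\ge\frac52$, which are excluded there. By Lemma \ref{lem:corner}, the conditions \eqref{eq:comp} are necessary for a solution in $Z^s(\Omega_T)$ to exist. Part (c) concerns the IBVP itself and does not refer to an integral equation. We do not address global existence for $-2\le s<0$.
\end{remark}

The proof rests on the choice of the space. A linear solution on a half-line consists of free waves and of boundary layers, which have width $|\tau|^{-1/5}$ at time frequency $\tau$. We measure the waves in $X^{s,5/8}$, and the layers in the anisotropic Sobolev space with weight $(1+|\xi|+|\tau|^{1/5})^{s+5/2}$. The second space also accommodates the \emph{high $\times$ high $\Rightarrow$ low} interaction that destroys the $X^{s,b}$ estimate below $-\frac74$. At $s=-2$ it is just strong enough to close the bilinear estimate.

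The idea of changing the weight away from the characteristic curve comes from \cite{BT,Kato1}, where different weights are used. Our boundary operator starts from the Laplace transform formula of Bona, Sun and Zhang \cite{BSZ}. We continue it across $x=0$ with a smooth cut-off, as Erdo\u gan and Tzirakis \cite{ET} do, and with vanishing moments, as in \cite{Cav}. Each mode is cut off at its own decay length. This keeps the oscillating mode of the left half-line in $X^{s,5/8}$, whereas the forcing operators of \cite{CK} require $b<\frac12$.

We shall use the scaling symmetry $u_\lambda(t,x)=\lambda^4u(\lambda^5t,\lambda x)$. The rescaled data are $\lambda^4u_0(\lambda x)$ and $\lambda^{4+j}f_j(\lambda^5t)$. Scaling preserves compatibility, and
\begin{equation}\label{eq:scaling}
\norm{(u_{0,\lambda},\bff_\lambda)}_{\cD^{-2}}\le\lambda^{3/2}\norm{(u_0,\bff)}_{\cD^{-2}},\qquad0<\lambda\le1.
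\end{equation}

\subsection{Organization of the paper}
Section \ref{sec:pre} introduces the function spaces. Section \ref{sec:bdry} defines the boundary operator and proves uniqueness for the linear problem. Sections \ref{sec:energy} and \ref{sec:bilinear} contain the linear and the bilinear estimates. Theorem \ref{thm:lwp} and Corollary \ref{cor:gwp} are proved in Section \ref{sec:proof1}, and Theorem \ref{thm:ill} in Section \ref{sec:proof2}.

\section{Preliminaries}\label{sec:pre}
We write $\bra\cdot=(1+|\cdot|^2)^{1/2}$ and $S(t)=e^{t\px^5}$. The space-time Fourier transform of $u$ is $\wt u(\zeta)$, where $\zeta=(\tau,\xi)$. Implicit constants may depend on $s$. Sums over $K,L,L_1,N$ run over $1,2,4,\dots$. We fix $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$, always as a function of $t$.

\subsection{Sobolev spaces on the half-line}
For $r\in\R$, $H^r(\Omega)$ is the space of restrictions of elements of $H^r(\R)$, with the quotient norm. We fix a linear extension operator $E$ that is bounded from $H^r(\Omega)$ to $H^r(\R)$ for all $r$; see \cite{Ryc}. The next lemma is contained in \cite[Chapter 1, Section 11]{LM}, the case $r<0$ following by duality.

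\begin{lemma}\label{lem:zero}
Let $r>-\frac12$ and $d\in H^r(\R^+)$. Suppose that $d^{(k)}(0)=0$ for all integers $0\le k<r-\frac12$. Then the extension of $d$ by zero satisfies
\[
\norm{\one_{t>0}d}_{H^r(\R)}\lesssim\norm d_{H^r(\R^+)}+\norm{d^{(r-1/2)}}_{L^2_*},
\]
where the last term is present only if $r-\frac12$ is a nonnegative integer.
\end{lemma}

\subsection{Solution spaces}\label{sec:spaces}
Define the weights
\[
\Lambda=1+|\xi|+|\tau|^{1/5},\qquad R=\bra\tau^{1/5},\qquad\sigma=1+|\tau-\xi^5|,\qquad m=\min(\sigma,\Lambda^4)^{5/8}.
\]
For a function $\Phi(\zeta)$ put
\[
[\Phi]_{0,s}=\norm{\Lambda^sm\Phi}_{L^2},\qquad[\Phi]_{1,s}=\norm{\bra\xi^s\Phi}_{L^2_\xi L^1_\tau},\qquad[\Phi]_{2,s}=\norm{R^s\Lambda^2\Phi}_{L^2_\tau L^1_\xi}.
\]
When $s=-2$ we drop the index $s$ and write $[\Phi]=[\Phi]_0+[\Phi]_1+[\Phi]_2$. The Banach spaces $X^s$ and $Z^s$ have the norms
\[
\norm u_{X^s}=[\wt u]_{0,s},\qquad\norm u_{Z^s}=[\wt u]_{0,s}+[\wt u]_{1,s}+[\wt u]_{2,s}.
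\]
Their restrictions to $\Omega_T$, with the quotient norms, are $X^s(\Omega_T)$ and $Z^s(\Omega_T)$.

If $u\in Z^s$, dominated convergence gives $u\in C_b(\R_t;H^s)$ and $\px^ju\in C_b(\R_x;H^{(s+2-j)/5})$ for $j\le2$. In particular, the trace map
\[
\gamma u=(\px^ju(\cdot,0))_{j<n},\qquad\gamma:Z^s\to\cH^s:=\prod_{j<n}H^{\frac{s+2-j}5}(\R),
\]
is bounded. Translating $\tau$ by $\tau'$ changes each weight by a factor at most $C\bra{\tau'}^C$. Hence multiplication by a function in $C_c^\infty(\R_t)$ is bounded on $X^s$ and $Z^s$. Both spaces are also preserved by translations and by $u\mapsto u_\lambda$.

We have $\Lambda\sim\bra\xi+R$ and $\sigma\le\Lambda^5$. Moreover, $\sigma\sim\Lambda^5$ on the sets
\[
G_1=\{R\ge4\bra\xi\},\qquad G_2=\{\bra\xi\ge4R\}.
\]
It follows that
\begin{equation}\label{eq:near}
\sigma\le\Lambda^4\quad\Longrightarrow\quad\Lambda\sim\bra\xi\sim R.
\end{equation}
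The reciprocal of the weight of $X^{-2}$ therefore satisfies
\begin{equation}\label{eq:w}
\ww:=\Lambda^2/m\sim\hh+\ee,\qquad\hh:=\bra\xi^2\sigma^{-5/8},\qquad\ee:=\Lambda^{-1/2}.
\end{equation}
Changing variables from $\xi$ to $\xi^5$ gives the local smoothing bound
\begin{equation}\label{eq:kato}
\sup_\tau\int\hh^2\,d\xi\lesssim1.
\end{equation}
Consequently $X^{-2}\subset L^\infty_xL^2_t+L^2_{t,x}$. So the pointwise product of two elements of $X^{-2}$ is a tempered distribution that depends continuously on the factors.

From \eqref{eq:w} and \eqref{eq:kato} we also obtain, for $N\ge1$,
\begin{equation}\label{eq:sections}
\sup_\xi\int_{\Lambda\sim N}m^{-2}\,d\tau+\sup_\tau\int_{\Lambda\sim N}\Lambda^4m^{-2}\,d\xi\lesssim1.
\end{equation}
Since $\Lambda\sim\bra\xi$ outside $G_1$ and $\Lambda\sim R$ outside $G_2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:auto}
[\one_{G_1^c}\Phi]_{1,s}+[\one_{G_2^c}\Phi]_{2,s}\lesssim[\Phi]_{0,s}.
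\end{equation}

\begin{lemma}\label{lem:scale}
If $u\in X^{-2}$ and $0<\lambda\le1$, then $\norm{\psi u_\lambda}_{X^{-2}}\lesssim\lambda\norm u_{X^{-2}}$.
\end{lemma}
\begin{proof}
If $\wt u$ is supported in $\{\sigma\ge\Lambda^4\}$, then
\[
\norm{u_\lambda}_{X^{-2}}\le\norm{\Lambda^{1/2}\wt{u_\lambda}}_{L^2}\le\lambda\norm{\Lambda^{1/2}\wt u}_{L^2}=\lambda\norm u_{X^{-2}}.
\]
Suppose instead that $\wt u$ is supported in $\{\sigma\le\Lambda^4\}$. By \eqref{eq:near}, $g(t)=S(-t)u(t)$ has norm $\lesssim\norm u_{X^{-2}}$ in $Y=H^{5/8}(\R_t;H^{-2})$. The dilation $\phi\mapsto\lambda^4\phi(\lambda\cdot)$ has norm at most $\lambda^{3/2}$ on $H^{-2}$, so
\[
\norm{\psi u_\lambda}_{X^{-2}}\lesssim\lambda^{3/2}\norm{\psi(t)g(\lambda^5t)}_Y.
\]
Split $g$ at time frequency $\lambda^{-5}$. The low part contributes $\lesssim\norm{\ft_tg}_{L^1_\tau H^{-2}}\lesssim\norm g_Y$ to the last norm. By scaling, the high part contributes $\lesssim\lambda^{5/8}\norm g_Y$.
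\end{proof}

\begin{lemma}\label{lem:corner}
\begin{itemize}
\item[(a)] The elements of $X^r$ are continuous functions if $r>\frac12$. For $r=\frac12$ we have
\[
\norm{F(t,0)-F(0,\pm t^{1/5})}_{L^2_*}\lesssim\norm F_{X^{1/2}}.
\]
\item[(b)] Let $U\in X^s$ solve \eqref{eq:K} in $\Omega_T$, with $U(0)=u_0$ on $\Omega$. If $5k+j\le s-\frac12$, then $F=\pt^k\px^jU$ belongs to $X^{s-5k-j}$, and $F(0,\cdot)=\phi_k^{(j)}$ on $\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F_N$ be the part of $F$ with $N\le\Lambda<2N$, and put $c_N=\norm{F_N}_{X^{1/2}}$. By \eqref{eq:sections},
\begin{equation}\label{eq:FN}
\norm{\wt{F_N}}_{L^1}+N^{1/2}\norm{\wt{F_N}}_{L^2_\xi L^1_\tau}+N^{5/2}\norm{\wt{F_N}}_{L^2_\tau L^1_\xi}\lesssim c_N.
\end{equation}
The first term gives continuity when $r>\frac12$. Now consider the $L^2(dt/t)$ norm of $F_N(t,0)-F_N(0,\pm t^{1/5})$ over $t^{1/5}\sim K^{-1}$. For $N\le K$ it is $\lesssim(N/K)c_N$, by the first term of \eqref{eq:FN} and the mean value theorem. For $N>K$ it is $\lesssim(K/N)^{1/2}c_N$, by the other two terms. Schur's test proves (a).

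The first claim of (b) is clear. By the second term of \eqref{eq:FN}, $X^r\subset C(\R_t;H^{r'})$ for $0\le r'<r$. Thus $\pt^kU\in C_tL^2$, and $\pt^lU\in C_tH^5$ for $l<k$. We may therefore differentiate the equation up to $k-1$ times in $t$ and let $t\to0^+$. By induction, $\pt^kU(0)=\phi_k$ on $\Omega$.
\end{proof}

\section{The boundary operator}\label{sec:bdry}
We shall work with $e^{-t}u$ in place of $u$. This replaces the linear part of the equation by
\[
\cP=\pt+1-\px^5.
\]
We write $\cP^{-1}$ for the Fourier multiplier with symbol $(1+i(\tau-\xi^5))^{-1}$.

\subsection{Definition of the operator}
The roots of $\mu^5=1+i\tau$ are
\[
\mu_k=\alpha_k+i\beta_k=e^{2\pi ik/5}(1+i\tau)^{1/5},\qquad|k|\le2,
\]
with the principal fifth root. They have modulus $R$, and $|\arg\mu_0|<\frac\pi{10}$. Hence $\alpha_0\sim R$ and $-\alpha_{\pm2}\sim R$. Likewise $\alpha_{\pm1}\sim R$ if $\pm\tau\le1$. In the remaining case, $k=\pm1$ and $\pm\tau>1$, we have
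\begin{equation}\label{eq:osc}
\alpha_k=R\sin\Big(\frac15\arctan\frac1{|\tau|}\Big)\sim R^{-4},\qquad|\tau-\beta_k^5|\le|\mu_k^5-(i\beta_k)^5|\lesssim1.
\end{equation}
Let $\mathcal K=\{-2,2\}$ if $\Omega=\R^+$, and $\mathcal K=\{-1,0,1\}$ if $\Omega=\R^-$. These are the $n$ indices for which $e^{\mu_kx}$ decays on $\Omega$.

Fix a smooth real function $\vartheta$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $k\in\mathcal K$ and a function $c(\tau)$, define $\cB_kc$ by
\[
\ft_t(\cB_kc)(\tau,x)=c(\tau)\,\mu_k^{-2}\px^2\big(e^{\mu_kx}\vartheta(\alpha_kx)\big).
\]
Near $\overline\Omega$ the right-hand side equals $c(\tau)e^{\mu_kx}$. For $\bfd=(d_j)_{j<n}\in\cH^s$ put
\begin{equation}\label{eq:B}
\cB\bfd=\sum_{k\in\mathcal K}\cB_kc_k,\qquad\text{where}\quad\sum_{k\in\mathcal K}\mu_k^jc_k=\wh{d_j},\quad j<n.
\end{equation}
After the $j$th equation is divided by $\mu_0^j$, this system has a constant invertible Vandermonde matrix. Thus
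\begin{equation}\label{eq:ck}
|c_k|\lesssim\sum_{j<n}R^{-j}|\wh{d_j}|,\qquad\norm{R^{s+2}c_k}_{L^2}\lesssim\norm\bfd_{\cH^s}.
\end{equation}
By construction, $\cP\cB\bfd=0$ on $\R\times\Omega$ and $\gamma\cB\bfd=\bfd$. Since $\mu_k(-\tau)=\overline{\mu_{-k}(\tau)}$, the function $\cB\bfd$ is real when $\bfd$ is.

\subsection{Uniqueness for the linear problem}
\begin{lemma}\label{lem:uniq}
Let $-\infty\le t_0<T<\infty$. Let $w:[t_0,T]\cap\R\to H^{-2}(\Omega)$ be bounded and continuous, and square integrable on bounded subsets of $(t_0,T)\times\Omega$. Suppose that $\cP w=0$ in $(t_0,T)\times\Omega$ and that its $n$ boundary values vanish on $(t_0,T)$. If $t_0$ is finite, suppose also that $w(t_0)=0$. Then $w=0$.
\end{lemma}
\begin{proof}
If $t_0$ is finite, extend $w$ by zero to $t<t_0$. The extension is continuous in time, so it solves $\cP w=0$ for $t<T$. Its boundary values are supported in $\{t_0\}$, and we claim that they vanish.

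Let $J=\Omega\cap(-1,1)$ and $\chi\in C_c^\infty(-\infty,T)$. Then $\chi w\in L^2(J;L^2_t)$, and the equation gives $\px^5(\chi w)\in L^2(J;H_t^{-1})$. The Sobolev inequality on an interval of length $1/R$ gives
\[
|\phi^{(j)}(0)|\lesssim R^{j+1/2}\big(\norm\phi_{L^2(J)}+R^{-5}\norm{\phi^{(5)}}_{L^2(J)}\big),\qquad j\le2.
\]
Apply this to $\phi=\ft_t(\chi w)(\tau,\cdot)$. It shows that $\px^j(\chi w)(\cdot,0)\in H^{-(2j+1)/10}\subset H^{-1/2}$. No nonzero element of $H^{-1/2}(\R)$ is supported at a point. This proves the claim, so we may assume $t_0=-\infty$.

Convolve $w$ in $t$ with a mollifier supported in $(0,\varepsilon)$. The result $w_\varepsilon$ and all its time derivatives are bounded in $H^{-2}(\Omega)$. Since $\px^5w_\varepsilon=(\pt+1)w_\varepsilon$, they are bounded in every $H^r(\Omega)$. The boundary values of $w_\varepsilon$ vanish. Integration by parts gives
\begin{equation}\label{eq:ibp}
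2\int_{\R^\pm}\phi\,\phi^{(5)}\,dx=\mp\phi''(0)^2\qquad\text{if }\phi(0)=\phi'(0)=0.
\end{equation}
On either half-line it follows that $e^{2t}\norm{w_\varepsilon(t)}_{L^2(\Omega)}^2$ is nonincreasing. This quantity tends to $0$ as $t\to-\infty$. Hence $w_\varepsilon=0$, and so $w=0$.
\end{proof}

\section{Energy estimates}\label{sec:energy}
Throughout this section $s\ge-2$. Put $\cS\phi=\psi(t)e^{-t}S(t)\phi$, so that $\cP\cS\phi=0$ for $|t|<1$.

\begin{lemma}[Free waves]\label{lem:free}
$\norm{\cS\phi}_{Z^s}\lesssim\norm\phi_{H^s(\R)}$.
\end{lemma}
\begin{proof}
We have $|\wt{\cS\phi}|\lesssim_l\sigma^{-l}|\wh\phi(\xi)|$ for every $l$. The ratio of any two of $\bra\xi$, $R$, $\Lambda$ is $\lesssim\sigma^{1/5}$. This bounds the first two parts of the norm. It also gives $R^s\Lambda^2|\wt{\cS\phi}|\lesssim\hh\,\sigma^{-1}\bra\xi^s|\wh\phi|$, so the third part is bounded by \eqref{eq:kato} and Cauchy--Schwarz.
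\end{proof}

\begin{lemma}[Inhomogeneous term]\label{lem:duh}
Let $\omega=\Lambda^{-1}\sigma^{-3/8}$. For every function $\Psi(\zeta)$,
\[
[\bra\xi\sigma^{-1}\Psi]\lesssim\norm{\omega\Psi}_{L^2}+\norm{\bra\xi^{-1}R^{-2}\Psi}_{L^2}.
\]
\end{lemma}
\begin{proof}
Let $\Phi=\bra\xi\sigma^{-1}|\Psi|$ and $\Psi_*=\bra\xi^{-1}R^{-2}|\Psi|$. Clearly $[\Phi]_0\lesssim\norm{\omega\Psi}_{L^2}$. By \eqref{eq:auto}, it remains to bound $[\one_{G_1}\Phi]_1$ and $[\one_{G_2}\Phi]_2$. On $G_1$ we have $\bra\xi^{-2}\Phi\lesssim R^{-3}\Psi_*$, and $R^{-3}\in L^2_\tau$. On $G_2$ we have $R^{-2}\Lambda^2\Phi\lesssim\bra\xi^{-1}\Psi_*$, and $\bra\xi^{-1}\in L^2_\xi$. Apply Cauchy--Schwarz in each case.
\end{proof}

\begin{lemma}[Boundary operator]\label{lem:B}
For $k\in\mathcal K$ we have $\norm{\cB_kc}_{Z^s}\lesssim\norm{R^{s+2}c}_{L^2}$. Hence $\cB:\cH^s\to Z^s$ is bounded. If $\bfd=0$ for $t<0$, then $\cB\bfd=0$ on $(-\infty,0]\times\Omega$.
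\end{lemma}
\begin{proof}
We drop the index $k$ on the roots. The function $\Theta(x)=e^x\vartheta(x)$ is Schwartz, and
\[
\wt{\cB_kc}=c(\tau)\Gamma(\zeta),\qquad\Gamma=-\frac{\xi^2}{\mu^2|\alpha|}\wh\Theta(y),\qquad y=\frac{\xi-\beta}\alpha.
\]
Since $R\lesssim\Lambda\lesssim R\bra y$, we have $|\Gamma|\lesssim_l|\alpha|^{-1}\bra y^{-l}$ for every $l$. We also have
\[
m\lesssim R^2|\alpha|^{1/2}\bra y^4.
\]
Indeed, if $|\alpha|\sim R$ this follows from $m\le\Lambda^{5/2}$. Otherwise \eqref{eq:osc} gives $R^2|\alpha|^{1/2}\sim1$ and $\sigma\lesssim1+|\xi^5-\beta^5|\lesssim\bra y^5$, and we use $m\le\sigma^{5/8}$. As $d\xi=|\alpha|\,dy$, we obtain
\[
\int\Lambda^{2s}m^2|\Gamma|^2\,d\xi\lesssim R^{2s+4},\qquad\int\Lambda^2|\Gamma|\,d\xi\lesssim R^2.
\]
These inequalities bound $[c\Gamma]_{0,s}$ and $[c\Gamma]_{2,s}$.

By \eqref{eq:auto}, only $[\one_{G_1}c\Gamma]_{1,s}$ remains. On $G_1$ we have $|\alpha|\bra y=|\mu-i\xi|\ge R/2$, and so $|\Gamma|\lesssim\xi^2R^{-3}$. Put $b_N=\norm{R^{s+2}c}_{L^2(N\le R<2N)}$. By Cauchy--Schwarz in $\tau$, the region $\bra\xi\sim K$ contributes at most
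\[
C\sum_{N\gtrsim K}(K/N)^{s+5/2}b_N.
\]
Since $s+\frac52>0$, the $\ell^2_K$ norm of this expression is $\lesssim\norm{b_N}_{\ell^2}$.

The bound for $\cB$ now follows from \eqref{eq:ck}. The last assertion is Lemma \ref{lem:uniq} with $t_0=-\infty$ and $T=0$.
\end{proof}

We can now solve the linear IBVP. For $(u_0,\bff)\in\cD^{-2}$ and $q\in Z^{-2}$, let
\[
q_*=q+\cS(Eu_0-q(0)),\qquad\cL(u_0,\bff,q)=q_*+\cB\big(\one_{t>0}(\psi e^{-t}\bff-\gamma q_*)\big).
\]
By Lemmas \ref{lem:zero}, \ref{lem:free} and \ref{lem:B},
\begin{equation}\label{eq:L}
\norm{\cL(u_0,\bff,q)}_{Z^{-2}}\lesssim\norm{(u_0,\bff)}_{\cD^{-2}}+\norm q_{Z^{-2}}.
\end{equation}
On $\Omega_T$ with $T\le1$, the function $v=\cL(u_0,\bff,q)$ solves $\cP v=\cP q$, with initial value $u_0$ and boundary values $e^{-t}\bff$. By Lemma \ref{lem:uniq} it is the only solution of this problem.

\section{Bilinear estimates}\label{sec:bilinear}
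\begin{proposition}\label{prop:bil}
For every $s\ge-2$,
\[
\norm{\cP^{-1}\px(uv)}_{Z^s}\lesssim\norm u_{X^s}\norm v_{X^{-2}}+\norm u_{X^{-2}}\norm v_{X^s}.
\]
\end{proposition}

In this section $\zeta=\zeta_1+\zeta_2$. A subscript $i$ on a weight means that it is evaluated at $\zeta_i$, and a weight without a subscript is evaluated at $\zeta$. The functions $F_1,F_2$ are nonnegative and have norm $1$ in $L^2(\R^2)$.

\subsection{Interactions with a factor far from the characteristic curve}
\begin{lemma}\label{lem:far}
Let $\Psi=(\ee F_1)*(\ee F_2)$ or $\Psi=(\hh F_1)*(\ee F_2)$. Then
\[
\norm{\bra\xi^{-1}R^{-2}\Psi}_{L^2}+\norm{\omega\Psi}_{L^2}\lesssim1.
\]
\end{lemma}
\begin{proof}
Put $a_i(\tau)=\norm{F_i(\tau,\cdot)}_{L^2}$. Young's inequality in $\xi$ bounds $\Psi(\tau,\cdot)$ in $L^\infty_\xi$ for the first choice of $\Psi$. Together with \eqref{eq:kato}, it bounds $\Psi(\tau,\cdot)$ in $L^2_\xi$ for the second. In both cases we get
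\[
\norm{\bra\xi^{-1}\Psi(\tau,\cdot)}_{L^2_\xi}\lesssim\big(a_1*(\bra\cdot^{-1/10}a_2)\big)(\tau).
\]
In one dimension $H^{1/10}\subset L^{5/2}$ and $H^{2/5}\subset L^{10}$. Hence multiplication is bounded from $L^2\times H^{1/10}$ to $H^{-2/5}$. This proves the bound for the first norm.

For the first choice of $\Psi$, the inequality $\Lambda\le\Lambda_1\Lambda_2$ gives $\Psi\le\Lambda^{-1/2}$. Therefore
\[
\norm{\omega\Psi}_{L^2}^2\le\int\Lambda^{-3}\sigma^{-3/4}\,d\zeta\lesssim\sum_NN^{-3}\cdot N\cdot N^{5/4}\lesssim1.
\]

It remains to bound $\norm{\omega\Psi}_{L^2}$ for $\Psi=(\hh F_1)*(\ee F_2)$. If $|\xi|\le1$, then $\omega\lesssim\bra\xi^{-1}R^{-2}$, so we may assume $|\xi|\ge1$. We divide the pairs $(\zeta,\zeta_2)$ into three regions. By duality and Cauchy--Schwarz, as in \cite{KPV2}, it suffices to bound on each region one of the quantities
\begin{equation}\label{eq:CS}
\sup_\zeta\,\omega^2\int\hh_1^2\Lambda_2^{-1}\,d\zeta_2,\qquad\sup_{\zeta_2}\,\Lambda_2^{-1}\int\omega^2\hh_1^2\,d\zeta.
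\end{equation}

\textbf{Case I.} $\omega\Lambda_2^2\le1$. Here $|\tau_2|\le\omega^{-5/2}$. By \eqref{eq:kato},
\[
\omega^2\int\hh_1^2\Lambda_2^{-1}\,d\zeta_2\lesssim\omega^2\int_{|\tau_2|\le\omega^{-5/2}}|\tau_2|^{-1/5}\,d\tau_2\lesssim1.
\]

\textbf{Case II.} $\omega\Lambda_2^2>1$ and $|\xi_1|\ge2|\xi|$. Fix $\zeta_2$, and note that $\xi_2\ne0$. The map $\zeta\mapsto(\tau-\xi^5,\tau_1-\xi_1^5)$ is at most four-to-one, and its Jacobian has absolute value $5|\xi_1^4-\xi^4|\sim\bra{\xi_1}^4$. Since $\sigma\le\Lambda^5$, we have $\omega^2\le\sigma^{-23/20}$. Thus
\[
\int\omega^2\hh_1^2\,d\zeta\lesssim\iint\bra z^{-23/20}\bra{z_1}^{-5/4}\,dz\,dz_1\lesssim1.
\]

\textbf{Case III.} $\omega\Lambda_2^2>1$ and $|\xi_1|<2|\xi|$. Fix $\zeta_2$ and put $M=\Lambda_2$. Let $\Sigma$ be the set of $\zeta$ in this region with
\[
N\le|\xi|<2N,\qquad L\le\sigma<2L,\qquad L_1\le\sigma_1<2L_1.
\]
This set is empty unless $NL^{3/8}<M^2$. On it, $\omega^2\hh_1^2\lesssim N^2L^{-3/4}L_1^{-5/4}$.

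To estimate $|\Sigma|$, put $K=\max(L,L_1)$, $\eta=\xi-\xi_2/2$ and $y=\eta^2$. Then
\[
\xi^5-\xi_1^5=p(y):=\xi_2\Big(5y^2+\frac52\xi_2^2y+\frac1{16}\xi_2^4\Big).
\]
On $\Sigma$ we have $|p(y)-\tau_2|\le4K$ and $y+\xi_2^2\lesssim N^2$. We claim that any two values $y,y'$ attained on $\Sigma$ satisfy
\begin{equation}\label{eq:diam}
|y-y'|\lesssim N^2KM^{-5}.
\end{equation}
This is trivial if $K\ge cM^5$, where $c>0$ is a small constant. Suppose $K<cM^5$. Since
\[
M^5\lesssim1+|\xi_2|^5+|\tau_2|\lesssim K+|p(y)|,
\]
we have $M^5\lesssim|p(y)|\lesssim N^2|\xi_2|(y+\xi_2^2)$. Hence
\[
8K\ge|p(y)-p(y')|\ge|y-y'|\,|\xi_2|(y+\xi_2^2)\gtrsim|y-y'|M^5N^{-2},
\]
which proves \eqref{eq:diam}.

It follows that the projection of $\Sigma$ to the $\xi$-axis has measure $\lesssim NK^{1/2}M^{-5/2}$. If $N\ge M$, then $|\eta|\ge N/2$, and the measure is $\lesssim NKM^{-5}$. For fixed $\xi$, the variable $\tau$ ranges over a set of measure $\lesssim\min(L,L_1)$. We conclude that
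\[
|\Sigma|\lesssim NL^{1/2}L_1M^{-5/2}\quad\text{if }N<M,\qquad|\Sigma|\lesssim NLL_1M^{-5}\quad\text{if }N\ge M.
\]
Summing first in $L_1$ and then in $N$, we find
\[
\begin{aligned}
\int\omega^2\hh_1^2\,d\zeta&\lesssim M^{-5/2}\sum_L\sum_{N<M}N^3L^{-1/4}+M^{-5}\sum_L\sum_{N<M^2L^{-3/8}}N^3L^{1/4}\\
&\lesssim M^{1/2}+M\sum_LL^{-7/8}\lesssim M.
\end{aligned}
\]
This bounds the second quantity in \eqref{eq:CS}.
\end{proof}

\subsection{Interactions of two waves}
Let $\nu=\min(1,|\xi|)$ and
\[
\mathcal A=\big\{(\zeta_1,\zeta_2):\ \sigma_i\le\tfrac1{10}\nu\xi_i^4\ \text{ for }i=1,2\big\}.
\]
\begin{lemma}\label{lem:waves}
The function
\[
\Phi(\zeta)=|\xi|\sigma^{-1}\int\one_{\mathcal A}\,\ww_1\ww_2F_1(\zeta_1)F_2(\zeta_2)\,d\zeta_2
\]
satisfies $[\Phi]\lesssim1$.
\end{lemma}
\begin{proof}
On $\mathcal A$ we have $|\xi_i|\ge1$. By \eqref{eq:near}, $\Lambda_i\sim|\xi_i|$ and $\ww_i\sim\xi_i^2\sigma_i^{-5/8}$. Let $\xi_+$ and $\xi_-$ be the larger and the smaller of $|\xi_1|,|\xi_2|$. The resonance function
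\[
H=\xi^5-\xi_1^5-\xi_2^5=\tfrac52\xi\xi_1\xi_2(\xi^2+\xi_1^2+\xi_2^2)
\]
satisfies $|H|\ge\frac52|\xi|\xi_-\xi_+^3\ge\frac54\nu\xi_+^4$, because $\max(|\xi|,\xi_-)\ge\xi_+/2$. Since $\sigma_1+\sigma_2\le\frac15\nu\xi_+^4$, we get $\sigma\ge|H|/2$. Therefore
\begin{equation}\label{eq:sym}
|\xi|\sigma^{-1}\ww_1\ww_2\lesssim\frac{\xi_-}{\xi_+}\,\sigma_1^{-5/8}\sigma_2^{-5/8}\qquad\text{on }\mathcal A.
\end{equation}

We use the Strichartz estimate $\norm{|\px|^{1/2}S(t)\phi}_{L^6(\R^2)}\lesssim\norm\phi_{L^2}$ of \cite[Theorem 2.1]{KPV1}. Write a function $w$ with spatial frequencies $|\xi|\sim N$ as a superposition of modulated free waves. This gives $\norm w_{L^6}\lesssim N^{-1/2}\norm{\sigma^{5/8}\wt w}_{L^2}$. By H\"older's inequality between $L^2$ and $L^6$, $\norm w_{L^4}\lesssim N^{-3/8}\norm{\sigma^{5/8}\wt w}_{L^2}$. Summing over $N$, we obtain
\begin{equation}\label{eq:L4}
\norm{\ft^{-1}(\one_{|\xi|\ge1}|\xi|^{1/4}\sigma^{-5/8}F_i)}_{L^4}\lesssim1.
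\end{equation}
Now $\Lambda^{-2}m\le\Lambda^{1/2}\lesssim\xi_+^{1/2}$, and $\xi_-\xi_+^{-1/2}\le|\xi_1|^{1/4}|\xi_2|^{1/4}$. So \eqref{eq:sym}, \eqref{eq:L4} and Plancherel's theorem give $[\Phi]_0\lesssim1$.

Next, the functions $g_i(\xi)=\int\sigma^{-5/8}F_i\,d\tau$ are bounded in $L^2$. By \eqref{eq:sym},
\[
[\Phi]_1\lesssim\norm{\bra\xi^{-2}}_{L^2}\norm{g_1*g_2}_{L^\infty}\lesssim1.
\]

Finally, $|\xi_1^5+\xi_2^5|\ge\frac12|\xi|\xi_+^4$, because $1+r^5\ge\frac12(1+r)$ for $|r|\le1$. On $\mathcal A$ this implies $|\tau|\ge\frac14|\xi|\xi_+^4\ge|\xi|^5/64$. So $\Phi$ vanishes on $G_2$, and \eqref{eq:auto} gives $[\Phi]_2\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bil}]
By density we may take $u$ and $v$ to be Schwartz functions. All our norms are monotone in the modulus of the Fourier transform. Moreover $[\Phi]_{l,s}\lesssim[\Lambda^{s+2}\Phi]_l$ for $l=0,1,2$, and $\Lambda^{s+2}\lesssim\Lambda_1^{s+2}+\Lambda_2^{s+2}$. It therefore suffices to treat $s=-2$, with $|\wt u|=\ww F_1$ and $|\wt v|=\ww F_2$.

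If $\sigma_i>\frac1{10}\nu\xi_i^4$, then $\sigma_i\gtrsim\nu\bra{\xi_i}^4$. In that case $\ww_i\lesssim\nu^{-5/8}\ee_i$: either $\sigma_i\ge\Lambda_i^4$ and $\ww_i=\ee_i$, or \eqref{eq:near} applies. Since $|\xi|\nu^{-5/8}\le\bra\xi$, we deduce from \eqref{eq:w} that
\[
|\xi|\ww_1\ww_2\lesssim\bra\xi(\ee_1\ee_2+\hh_1\ee_2+\ee_1\hh_2)+\one_{\mathcal A}|\xi|\ww_1\ww_2.
\]
The first three terms are estimated by Lemmas \ref{lem:duh} and \ref{lem:far}, and the last one by Lemma \ref{lem:waves}.
\end{proof}

\section{Proof of Theorem \ref{thm:lwp}}\label{sec:proof1}
\subsection{Existence and dependence on the data}\label{sec:exist}
By \eqref{eq:scaling}, it suffices to prove (a) and (b) with $T=1$ for data of $\cD^{-2}$ norm less than a small $\delta=\delta(s)$. Undoing the scaling then gives $T=\lambda^5$ with $\lambda^{3/2}=\delta/(1+D)$.

Fix a set of such data that is bounded in $\cC^s$. Choose $\varepsilon\in(0,1]$ so that
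\[
\varepsilon\big(\norm{(u_0,\bff)}_{\cD^s}+\norm\kappa_{L^2_*}\big)\le\delta
\]
on this set. We give $Z^s$ the equivalent norm $\norm v_\varepsilon=\norm v_{Z^{-2}}+\varepsilon\norm v_{Z^s}$. Define
\[
\begin{gathered}
Q(v,w)=-\cP^{-1}\px(\psi e^tvw),\\
Q_0(v,w)=Q(v,w)-\cS\big(Q(v,w)|_{t=0}\big),\qquad Q_1(v,w)=Q(v,w)-\cB\gamma Q(v,w).
\end{gathered}
\]
By Proposition \ref{prop:bil} and Lemmas \ref{lem:free} and \ref{lem:B}, these bilinear maps are bounded for $\norm\cdot_\varepsilon$, with constants independent of $\varepsilon$.

We first solve the equation on the line. Since $\norm{\cS Eu_0}_\varepsilon\lesssim\delta$, the contraction principle gives, for small $\delta$, a solution of
\begin{equation}\label{eq:V}
V=\cS Eu_0+Q_0(V,V),\qquad\norm V_\varepsilon\lesssim\delta.
\end{equation}
The function $U=\psi e^tV\in Z^s$ solves \eqref{eq:K} for $|t|<1$, and $U(0)=Eu_0$.

Next we measure the error in the boundary values. By \eqref{eq:comp} and Lemma \ref{lem:corner}, the $k$th derivative of $f_j-\px^jU(\cdot,0)$ vanishes at $0$ if $5k+j<s-\frac12$. If $5k+j=s-\frac12$, this derivative equals
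\[
\kappa(t)+F(0,\pm t^{1/5})-F(t,0),\qquad F=\pt^k\px^jU,
\]
and its $L^2_*$ norm is $\lesssim\norm\kappa_{L^2_*}+\norm U_{Z^s}$. So Lemma \ref{lem:zero} applies with $r=(s+2-j)/5$. It shows that $\bfd=\psi e^{-t}\one_{t>0}(\bff-\gamma U)$ satisfies
\begin{equation}\label{eq:d}
\norm\bfd_{\cH^s}\lesssim\norm{(u_0,\bff)}_{\cD^s}+\norm\kappa_{L^2_*}+\norm V_{Z^s}.
\end{equation}
The same argument gives \eqref{eq:d} for the differences of the quantities belonging to two compatible data. Lemma \ref{lem:zero} also gives $\norm\bfd_{\cH^{-2}}\lesssim\delta$. Hence $\norm{\cB\bfd}_\varepsilon\lesssim\delta$.

We correct this error by solving
\begin{equation}\label{eq:W}
W=\cB\bfd+Q_1(W,2V+W)
\end{equation}
in the closed subspace of $Z^s$ of functions that vanish on $(-\infty,0]\times\Omega$. If $W$ lies in this subspace, then the right-hand side has trace $\bfd$ and is annihilated by $\cP$ on $(-\infty,0)\times\Omega$. By Lemma \ref{lem:uniq} it lies in the subspace too. For small $\delta$, the contraction principle gives a solution with $\norm W_\varepsilon\lesssim\delta$.

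The function $v=V+W$ satisfies $\cP v=-e^t\px(v^2)$ in $\Omega_1$. It also satisfies $v(0)=u_0$ on $\Omega$ and $\gamma v=e^{-t}\bff$ on $(0,1)$. Thus $u=\psi e^tv$ solves \eqref{eq:IBVP} on $[0,1]$, which proves (a).

The maps in \eqref{eq:V} and \eqref{eq:W} are uniform contractions, and they are polynomial in all their arguments. So $V$ is a Lipschitz and analytic function of $u_0$, and $W$ is such a function of $(V,\bfd)$. The difference form of \eqref{eq:d} now gives the Lipschitz bound in (b). If $s<\frac{11}2$, only $k=0$ occurs above. Then $(u_0,\bff,V)\mapsto\bfd$ is a bounded linear map on the closed subspace of $\cC^s\times Z^s$ where $V(0)|_\Omega=u_0$. This gives analyticity.

\subsection{Uniqueness}
Let $u_1,u_2\in X^{-2}(\Omega_{T'})$ be solutions with the same data. It suffices to show that they agree for a short time, since the argument can be restarted at the last time up to which they agree.

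By Lemma \ref{lem:scale}, we may assume after scaling that $T'\ge1$ and that $u_1+u_2$ agrees on $\Omega_1$ with a function $z$ whose $X^{-2}$ norm is as small as we wish. Let $w=e^{-t}(u_1-u_2)$ on $\Omega_1$, and let $w_*\in X^{-2}$ be any extension of $w$. Then $\cP w=-\px(w_*z)$ in $\Omega_1$, with zero data. Hence $w=\cL(0,0,-\cP^{-1}\px(w_*z))$ on $\Omega_1$. Apply \eqref{eq:L} and Proposition \ref{prop:bil}, and take the infimum over $w_*$. We obtain
\[
\norm w_{X^{-2}(\Omega_1)}\le C\norm z_{X^{-2}}\norm w_{X^{-2}(\Omega_1)},
\]
and so $w=0$.

Now let $u\in L^\infty(0,T';L^2(\Omega))$ be a solution. After scaling, $T'=1$. The function $G=\one_{\Omega_1}e^{-t}u^2$ lies in $L^2_tL^1_x\subset L^2_tH^{-1}_x$. Since $\omega\le\bra\xi^{-1}$, Lemma \ref{lem:duh} shows that $q=-\cP^{-1}\px G\in Z^{-2}$. Then $e^{-t}u=\cL(u_0,\bff,q)$ on $\Omega_1$, so $u\in X^{-2}(\Omega_1)$. This completes the proof of Theorem \ref{thm:lwp}.\qed

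\subsection{Proof of Corollary \ref{cor:gwp}}
For data in $\cC^s$, let $T^*$ be the supremum of the $T$ for which there is a solution in $Z^s(\Omega_T)$. For $t_0<T^*$ the data $(u(t_0),\bff(t_0+\cdot))$ are compatible, by Lemma \ref{lem:corner}. We can therefore restart the problem at $t_0$. Solutions on overlapping intervals agree, and they can be joined by a partition of unity in $t$. It follows that
\begin{equation}\label{eq:cont}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\norm{u(t)}_{H^{-2}(\Omega)}=\infty.
\end{equation}

Suppose first that $u_0\in C_c^\infty(\Omega)$ and $f_j\in C_c^\infty(\R^+)$. These data lie in every $\cC^s$, and we take $s=10$. Put $D_0=\norm{(u_0,\bff)}_{\cD^0}$. As is customary for KdV (see \cite{Fam}), we subtract a function that carries the boundary data. Here it carries only $f_0$ and $f_1$.

For each $\tau$, choose the indices $k=\pm2$ if $\Omega=\R^+$, and $k=0,-\operatorname{sgn}\tau$ if $\Omega=\R^-$. The corresponding roots have $|\alpha_k|\sim R$. Solve $\sum_k\mu_k^jc_k=\wh{f_j}$, $j=0,1$, using only these two indices, and put $z=\sum_k\cB_kc_k$. Then $z$ is real and smooth, and $\cP z=0$ on $\R\times\Omega$. By Lemma \ref{lem:B} and a direct integration of the exponentials,
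\[
\norm z_{L^\infty_tL^2_x}+\norm{\px^2z(\cdot,0)}_{L^2_t}+\norm z_{L^2_tH^2(\Omega)}\lesssim D_0.
\]
In particular $\norm{\px z}_{L^2_tL^\infty(\Omega)}\lesssim D_0$.

The function $v=u-z$ satisfies $\pt v-\px^5v=z-\px((v+z)^2)$, and $v=\px v=0$ at $x=0$. By \eqref{eq:ibp},
\[
\frac d{dt}\int_\Omega v^2\,dx=\mp\big(\px^2v(t,0)\big)^2+\int_\Omega\big(2zv-2v^2\px z-4vz\px z\big)\,dx.
\]
On $\R^+$ the boundary term is nonpositive. On $\R^-$ it equals $(f_2-\px^2z(\cdot,0))^2$, whose integral is $\lesssim D_0^2$. Gronwall's inequality gives
\begin{equation}\label{eq:apriori}
\norm{u(t)}_{L^2(\Omega)}\le C(D_0,T),\qquad t<\min(T,T^*),
\end{equation}
with $C$ nondecreasing in both arguments. By \eqref{eq:cont}, $T^*=\infty$.

Such data are dense in $\cD^0$, since the boundary exponents are less than $\frac12$. Approximate arbitrary data in $\cD^0$ by them. By \eqref{eq:apriori}, Theorem \ref{thm:lwp}(b) applies on finitely many overlapping intervals of a fixed length that cover $[0,T]$. So the approximating solutions converge in $Z^0(\Omega_T)$ to a solution. This proves global existence for $s=0$. Theorem \ref{thm:lwp}(c) gives uniqueness, and then \eqref{eq:cont} gives global existence for $s>0$.\qed

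\section{Proof of Theorem \ref{thm:ill}}\label{sec:proof2}
Let $u^{\rm lin}$ denote the solution of $\pt u=\px^5u$ with the same data as $u$. We claim that if the data have $\cD^{-2}$ norm less than $D$ and $T\le c_{-2}(1+D)^{-10/3}$, then
\begin{equation}\label{eq:approx}
\norm u_{L^\infty_xL^2_t(\Omega_T)}+\norm{u^{\rm lin}}_{L^\infty_xL^2_t(\Omega_T)}\lesssim D,\qquad\norm{u-u^{\rm lin}}_{L^\infty_xL^2_t(\Omega_T)}\lesssim T^{3/10}D^2.
\end{equation}
Suppose first that $T=1$ and $D$ is small. The function $v$ of Subsection \ref{sec:exist} then has $\norm v_{Z^{-2}}\lesssim D$, and on $\Omega_1$ we have
\[
u^{\rm lin}=e^t\cL(u_0,\bff,0),\qquad u-u^{\rm lin}=e^t\cL(0,0,Q(v,v)).
\]
So \eqref{eq:approx} follows from \eqref{eq:L}, Proposition \ref{prop:bil} and $Z^{-2}\subset L^\infty_xL^2_t$. The general case follows by scaling with $\lambda=T^{1/5}$, which multiplies the $L^\infty_xL^2_t$ norm by $\lambda^{3/2}$.

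Fix real functions $a,\varphi\in C_c^\infty(\Omega)$ with $\operatorname{supp}a\subset\{|x|\ge1\}$ and $\int\varphi a^2=10$. For $A\ge1$ and $N\ge1$, take
\[
u_0^N=A\,\px^2\big(a(x)\cos Nx\big),\qquad\bff=0.
\]
Then $\norm{u_0^N}_{H^{-2}(\R)}\lesssim A$. For fixed $A$, as $N\to\infty$, the data $u_0^N$ tend to zero weakly in $H^{-2}(\R)$ and strongly in $H^s(\R)$ for $s<-2$. Let $u^N$ be the corresponding solution, which is global and smooth by Corollary \ref{cor:gwp}.

\begin{lemma}\label{lem:flux}
For fixed $A$, $T\in(0,1]$ and $x\in\Omega$,
\[
\lim_{N\to\infty}\int_0^T\big(u^{N,\rm lin}(t,x)\big)^2dt=\frac{A^2}{10}\int_x^\infty a(y)^2\,dy.
\]
\end{lemma}
\begin{proof}
On $\Omega_1$ we have $u^{N,\rm lin}=S(t)u_0^N-e^t\cB\bfd^N$, where $\bfd^N=\one_{t>0}\gamma\cS u_0^N$. We first show that $\cB\bfd^N(\cdot,x)\to0$ in $L^2_t$.

Let $\Omega=\R^+$. The $\bfd^N$ are supported in $[0,2]$ and tend to zero weakly in $\cH^{-2}$. Hence they tend to zero strongly in $H^{-1}$. By \eqref{eq:ck}, $|\ft_t\cB\bfd^N(\tau,x)|\lesssim e^{-cRx}|\wh{\bfd^N}(\tau)|$, and the assertion follows.

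Let $\Omega=\R^-$. For $t>0$, $S(t)$ is convolution with $t^{-1/5}B(t^{-1/5}\cdot)$, where $B(x)=\frac1{2\pi}\int e^{ix\xi+i\xi^5}d\xi$. Moving the contour to $\R+i$ gives $|B^{(l)}(x)|\le C_le^{-x}$ for all $l$. Thus $t^{-1/5}B(-t^{-1/5}y)$ and all its $y$-derivatives are bounded for $0<t\le2$ and $y\le-1$. Three integrations by parts give $\norm{\bfd^N}_{L^\infty}\lesssim A/N$. The assertion follows from Lemma \ref{lem:B}.

It remains to consider the free wave. We have
\[
S(t)\px^2(ae^{iN\cdot})(x)=-N^2e^{i(Nx+N^5t)}F_N(5N^4t),
\]
where
\[
F_N(y)=\frac1{2\pi}\int\Big(1+\frac\eta N\Big)^2\exp\Big(ix\eta+iy\frac{(N+\eta)^5-N^5}{5N^4}\Big)\wh a(\eta)\,d\eta.
\]
By dominated convergence, $F_N(y)\to a(x+y)$ for each $y$. The substitution $\tau=\xi^5$ and Plancherel's theorem give the identity $\int_\R|S(t)\px^2g(x)|^2dt=\frac15\norm g_{L^2}^2$. Hence $\norm{F_N}_{L^2}=\norm a_{L^2}$, and therefore $F_N\to a(x+\cdot)$ in $L^2$. By the Riemann--Lebesgue lemma,
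\[
\begin{aligned}
\int_0^T\big(S(t)u_0^N(x)\big)^2dt&=\frac{A^2}5\int_0^{5N^4T}\Big(\operatorname{Re}\big(e^{iN(x+y/5)}F_N(y)\big)\Big)^2dy\\
&\longrightarrow\frac{A^2}{10}\int_0^\infty a(x+y)^2\,dy.
\end{aligned}
\]
This proves the lemma.
\end{proof}

Take $A$ large and $T=A^{-10}$, so that \eqref{eq:approx} applies with $D\sim A$. Testing the equation against $\varphi$ gives
\[
\int_\Omega u^N(T)\varphi=\int_\Omega u_0^N\varphi-\iint_{\Omega_T}u^N\varphi^{(5)}+\iint_{\Omega_T}(u^N)^2\varphi'.
\]
The first term on the right tends to zero as $N\to\infty$. By \eqref{eq:approx}, the second is $O(T^{1/2}A)=O(1)$. In the third we may replace $u^N$ by $u^{N,\rm lin}$, with an error $O(T^{3/10}A^3)=O(1)$. Lemma \ref{lem:flux} and dominated convergence give
\[
\iint_{\Omega_T}(u^{N,\rm lin})^2\varphi'\longrightarrow\frac{A^2}{10}\int\varphi'(x)\int_x^\infty a(y)^2\,dy\,dx=\frac{A^2}{10}\int\varphi a^2=A^2.
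\]
Thus
\[
\liminf_{N\to\infty}\int_\Omega u^N(A^{-10},x)\varphi(x)\,dx\ge A^2-C,
\]
with $C$ independent of $A$. For large integers $k$, take $A=k$ and $t_k=k^{-10}$. Then choose $N$ so large that $\norm{u_0^N}_{H^s}\le1/k$ and the last integral exceeds $k^2/2$. This proves Theorem \ref{thm:ill}.\qed

\end{document}
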